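\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed,cite,fullpage}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ps}{\slashed{\psi}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{\bf Non-relativistic 11-dimensional supergravity to all orders and three-dimensional $\mathcal N=8$ conformal supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We formulate the membrane Newton-Cartan limit of eleven-dimensional supergravity, with 32 local supersymmetries, to all orders in the fermions, and we find its general local solution.
The theory is defined by three constraints in superspace.
We prove that, up to gauge transformations, their solutions correspond one-to-one to off-shell configurations of three-dimensional $\mathcal N=8$ conformal supergravity.
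It follows that the tower of constraints required by supersymmetry, previously argued to terminate in a linearised analysis, terminates in the full non-linear theory.
The Lagrange multiplier and the Newton potential supply the two sets of 35 auxiliary scalars of the Weyl multiplet, and the Poisson equation appears as a mass sum rule.
We also determine the symmetry superalgebra of every background.
\end{abstract}

\tableofcontents

\section{Introduction and summary}

String theory and M-theory admit limits, adapted to a BPS brane, in which spacetime ceases to be Lorentzian \cite{GO,DGK}.
In supergravity the metric is then replaced by a Newton-Cartan structure, which separates the directions along the brane from those transverse to it.
The bosonic theories obtained in this way are now known in many cases, see for instance \cite{BGZ,BLS,MYZ}.
Their supersymmetry is harder to control, because the transformations of the fermions diverge unless the geometry is constrained \cite{minimal,BBLR}.

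Our subject is the membrane limit of eleven-dimensional supergravity. Blair, Gallegos and Zinnato \cite{BGZ} defined it by sending $c\to\infty$ in
\be
\hat g = c^2\eta_{AB}\tau^A\tau^B + c^{-1}e^ae^a\,,\qquad
\hat C_3 = -\tfrac16c^3\epsilon_{ABC}\,\tau^A\wedge\tau^B\wedge\tau^C + C_3 + c^{-3}\widetilde C_3\,,
\ee
with $A=0,1,2$ and $a=1,\dots,8$.
They obtained a bosonic theory of membrane Newton-Cartan (MNC) geometry with a local dilatation symmetry, whose action has to be supplemented by a Poisson equation.
They left the supersymmetric extension open.

That extension was taken up by Bergshoeff, Blair, Lahnsteiner and Rosseel \cite{BBLR}, who worked to quadratic order in the fermions in the action.
They found that keeping all 32 supersymmetries requires constraints, whose repeated variation generates a tower of further constraints.
They argued from a linearised calculation that the tower terminates, and the later study of solutions \cite{Blair} assumes this conclusion.
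The solutions found in \cite{LS,BBLR,Blair} have unusual properties.
The Newton potential is at most quadratic, the dependence on the longitudinal coordinates is often arbitrary, and there can be infinitely many Killing spinors.

In this paper we construct the maximally supersymmetric theory without truncation and solve it. The results are as follows.
\begin{itemize}
\item \emph{A superspace formulation (see section \ref{sec:super}).}
The transformations of the bosons and the first constraints of \cite{BBLR} combine into three equations for forms on an $(11|32)$-dimensional superspace. These define the theory to all orders.

\item \emph{The general solution (see sections \ref{sec:result} and \ref{sec:solve}).}
Every solution is locally a vector bundle of rank $(8|16)$ over a superspace of three-dimensional $\mathcal N=8$ conformal supergravity, and is determined by that base.
Every off-shell configuration of the $128+128$ component Weyl multiplet occurs.

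\item \emph{The Poisson equation (see section \ref{sec:bos}).}
The Hessian of the Newton potential and the Lagrange multiplier are the boson and fermion mass matrices of a free $\mathcal N=8$ multiplet. The Poisson equation of \cite{BGZ} is the sum rule relating them. It follows from the superspace constraints.

\item \emph{Termination of the tower (see section \ref{sec:tower}).}
A bosonic configuration belongs to the full theory if and only if it obeys the constraints found in \cite{BBLR} together with the Poisson equation. No further condition arises at any order.

\item \emph{Symmetries (see section \ref{sec:sym}).}
The symmetry superalgebra of any background is the semidirect product of the superconformal symmetries of its base with the solutions of the free multiplet.
\end{itemize}

Several ingredients come from earlier work.
Howe and Sezgin showed that a relativistic M2 brane carries an induced, composite, $\mathcal N=8$ conformal supergravity geometry \cite{HS}.
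Off-shell backgrounds have been obtained from supergravity near branes in \cite{Triendl,MRS}.
The coupling of $\mathcal N=8$ matter to the off-shell Weyl multiplet is due to Nishimura and Tanii \cite{NT}.
Our methods are those of superspace cohomology \cite{HT} and of pure spinor superfields \cite{Ced,EHSW}.
What is new here is that the whole eleven-dimensional non-relativistic theory is equivalent to this multiplet.

The paper is arranged as follows.
Section \ref{sec:super} sets up the theory and states the main result, which we prove in section \ref{sec:solve}.
Section \ref{sec:comp} translates it into components, and section \ref{sec:conc} contains our conclusions.
Three appendices complete the calculations.

\section{Membrane Newton-Cartan superspace}
\label{sec:super}

\subsection{Setting up the constraints}

\paragraph{Component fields}
The bosonic fields are $\tau^A$, $e^a$, a three-form $C$ with $F=dC$, and an anti-self-dual Lagrange multiplier $\ell_{abcd}$.
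The last is the part of $d\widetilde C_3$ that enters the action of \cite{BGZ}.
The gravitino is written as $c^{1/2}\psi_-+c^{-1}\psi_+$, where $\gamma_{012}\psi_\pm=\pm\psi_\pm$.
The supersymmetry variations of the bosons have a finite limit, given in equation (24) of \cite{BBLR}. Omitting gamma matrices, it reads
\be
\delta\tau\sim\epsilon_-\psi_-\,,\quad
\delta e\sim\epsilon_+\psi_-+\epsilon_-\psi_+\,,\quad
\delta C\sim\epsilon_-\psi_-\,ee+(\epsilon_+\psi_-+\epsilon_-\psi_+)\,\tau e+\epsilon_+\psi_+\,\tau\tau\,.
\label{bosrules}
\ee
The variations of the gravitini are finite when the supercovariant versions of $T^A=d\tau^A$ and $F$ obey
\be
T_{ab}{}^A=0\,,\qquad T_a{}^{\{AB\}}=0\,,\qquad F_{abcd}=0\,,\qquad F_{Aabc}=0\,,
\label{first}
\ee
with braces denoting the symmetric traceless part. These constraints start the tower.

\paragraph{Conventions}
Let $V$, $X$, $Y$ be the three real eight-dimensional representations of $\mathrm{Spin}(8)$, with indices $I$ on $V$ and $a$ on $X$.
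We use real symmetric gamma matrices $\Gamma_I$ on $X\oplus Y$, which exchange $X$ and $Y$.
We write $\slashed v=v^I\Gamma_I$, a dot for the inner product on $V$, and $\la\,,\ra$ for that on $X\oplus Y$.
Longitudinal spinor indices are $\alpha=1,2$, with $\epsilon_{12}=\epsilon^{12}=1$, and vectors are symmetric bispinors.

The superspace $M$ has the coframe
\be
\tau^{\alpha\beta}\,,\qquad e\in X\,,\qquad \psi^\alpha\in V\,,\qquad\chi_\alpha\in Y\,,
\ee
where $\psi$ and $\chi$ extend $\psi_-$ and $\psi_+$.
Wedge products are implicit and signs follow the total parity. Thus $\tau$, $e$ and the connections anticommute, while $\psi$ and $\chi$ commute with everything.
All statements are local. Fields are smooth and may depend on finitely many auxiliary Grassmann parameters, so that fermionic components need not vanish.
The symbol $\equiv$ means equality modulo terms containing a factor of $\tau$.

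We write $\psi_\alpha=\epsilon_{\alpha\beta}\psi^\beta$, let $\vol$ be the longitudinal volume form, and define
\be
q^{\alpha\beta}=\psi^\alpha\cdot\psi^\beta\,,\qquad
\Pi=\ps^\alpha\ps_\alpha\,,\qquad
\Sigma^{\alpha\beta}=\tau^{\alpha\gamma}\epsilon_{\gamma\delta}\tau^{\delta\beta}\,.
\ee
Here $\Pi$ is an antisymmetric matrix and $\Sigma^{\alpha\beta}$ is symmetric.
Lorentz transformations and dilatations form a local $\mathrm{GL}(2)$.
With a $\mathfrak{gl}(2)$ connection $\Omega$ and an $\mathfrak{so}(8)$ connection $A$, we have
\be
D\tau^{\alpha\beta}=d\tau^{\alpha\beta}+2\Omega^{(\alpha}{}_\gamma\tau^{\beta)\gamma}\,,\qquad
De=de+Ae-\tfrac12(\tr\Omega)\,e\,.
\ee
The dilatation weights of $(\tau,e,\psi,\chi)$ are $(1,-\tfrac12,\tfrac12,-1)$, as in \cite{BBLR}.

\paragraph{Superspace constraints}
An \emph{MNC superspace} is such a coframe together with a three-form $C$, obeying
\begin{align}
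D\tau^{\alpha\beta}&=q^{\alpha\beta}\,,\label{C1}\\
De&=\ps^\alpha\chi_\alpha+\tau^{\alpha\beta}w_{\alpha\beta}\,,\label{C2}\\
dC&=\cF+\Sigma^{\alpha\beta}\la e,k_{\alpha\beta}e\ra+\vol\,\la e,k\ra\,,\label{C3}
\end{align}
where
\be
\cF=\la e,\Pi e\ra-4\tau^{\alpha\beta}\la e,\ps_\beta\chi_\alpha\ra+2\Sigma^{\alpha\beta}\big(\la\chi_\alpha,\chi_\beta\ra+\la e,w_{\alpha\beta}\ra\big)\,.
\label{Fdef}
\ee
These equations must hold for some connections $\Omega$ and $A$, some $X$-valued one-forms $w_{\alpha\beta}$ (the boost connection), and some functions $k_{\alpha\beta}\in\mathfrak{so}(8)$ and $k\in X$.

The components of \eqref{C1}--\eqref{C3} with a fermionic leg are the rules \eqref{bosrules}, up to local bosonic symmetries.
The components with only bosonic legs give \eqref{first}; the other components of $d\tau$, $de$ and $dC$ are absorbed by the connections and the $k$-terms.
Each term of $\cF$ is the only invariant built from its factors, and the relative coefficients are forced by the cancellations in appendix \ref{app:id}. Agreement with \cite{BBLR} is therefore a matter of normalisation.

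As usual, imposing these equations on all of superspace expresses that the constraints are preserved by supersymmetry and that the algebra closes.
We take them as the definition of the theory to all orders.
They make no reference to $\ell_{abcd}$, to the variations of the gravitini, or to any field equation.

\subsection{Gauge symmetries and the Bianchi identity}

Besides diffeomorphisms, $\mathrm{GL}(2)\times\mathrm{Spin}(8)$ and gauge transformations of $C$, the constraints are invariant under boosts and two fermionic shifts:
\begin{align}
&\delta e=\tau^{\alpha\beta}\Lambda_{\alpha\beta}\,,\qquad
\delta\chi_\alpha=\ps^\beta\Lambda_{\alpha\beta}\,,\qquad
\delta C=2\Sigma^{\alpha\beta}\la e,\Lambda_{\alpha\beta}\ra\,,\label{boost}\\
&\delta\psi^\alpha=\tau^{\alpha\beta}\eta_\beta\,,\qquad
\delta\chi_\alpha=\tfrac12\slashed\eta_\alpha e\,,\label{eta}\\
&\delta\chi_\alpha=\tau^{\beta\gamma}\rho_{\alpha\beta\gamma}\,,\label{rho}
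\end{align}
with $\rho_{\alpha\beta\gamma}$ totally symmetric. The shifts are the emergent symmetries found in \cite{BBLR}.

Define the boost-covariant curvature
\be
\Xi_\alpha=D\chi_\alpha+\ps^\beta w_{\alpha\beta}\,.
\ee
Using only \eqref{C1} and \eqref{C2}, one finds
\be
d\cF=-\la e,(D\Pi)e\ra-4\tau^{\alpha\beta}\big\la e,(D\ps_\beta)\chi_\alpha+\ps_\beta\Xi_\alpha\big\ra
+2\Sigma^{\alpha\beta}\big(2\la\chi_\alpha,\Xi_\beta\ra-\la e,Dw_{\alpha\beta}\ra\big)\,.
\label{dF}
\ee
This identity and the invariances are verified in appendix \ref{app:id}.

\subsection{Conformal superspace and the main result}
\label{sec:result}

\paragraph{The Weyl multiplet}
We use the following known results \cite{HIPT,KLT,GGHN}.
An $\mathcal N=8$ conformal superspace $B$ is a $(3|16)$-dimensional supermanifold with a coframe $(\tau,\psi)$ such that $d\tau\equiv q$.
Two such coframes with the same span of $\tau$ differ by $\mathrm{GL}(2)\times\mathrm{SO}(8)$ and by shifts of $\psi$ along $\tau$.
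One can always choose $\psi$ and an $\mathfrak{sl}(2)\oplus\mathfrak{so}(8)$ connection so that
\be
D\tau=q\,,\qquad D\psi\equiv0\,,\qquad
\cR^{KL}\equiv W^{IJKL}\psi^\alpha_I\psi_{\alpha J}+\psi^{\alpha[K}\phi_\alpha^{L]}+q^{\alpha\beta}U_{\alpha\beta}^{KL}\,.
\label{base}
\ee
Here $\cR$ is the $\mathfrak{so}(8)$ curvature, and $W$ is the totally antisymmetric super Cotton tensor.
The one-form $\phi^L_\alpha$ is a linear combination of $S^{LI}\psi_{\alpha I}$ and $U^{LI}_{\alpha\beta}\psi^\beta_I$.
The tensor $S$ is symmetric, while $U$ is symmetric in $\alpha\beta$ and antisymmetric in $LI$. Hence $\psi^\alpha\cdot\phi_\alpha=0$.
The lowest components of $S$ and $U$ can be removed by super-Weyl transformations.

The matrix $\slashed W=W^{IJKL}\Gamma_{IJKL}$ is symmetric and traceless on each of $X$ and $Y$. These two blocks are the two duality projections of $W$.
We call $B$ a \emph{Weyl superspace} if
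\be
\slashed W|_X=0\,.
\label{dual}
\ee
Such superspaces describe the $128+128$ component Weyl multiplet \cite{HIPT,NT}.
Its fields are a dreibein, eight gravitini, an $\mathrm{SO}(8)$ gauge field, 56 spinors, and two symmetric traceless matrices: $\mu\propto\slashed W|_Y$ of dimension one, acting on $Y$, and $\mathsf D$ of dimension two, acting on $X$.
The multiplet is off shell, so these fields are arbitrary.

\paragraph{Main result}
Given a Weyl superspace $B$, let $M(B)$ be the vector bundle over it with bosonic fibre coordinates $x\in X$ and fermionic fibre coordinates $\vartheta_\alpha\in Y$.
Pull back $\tau$, $\psi$ and the connection of \eqref{base}, and set
\be
e=Dx+\ps^\alpha\vartheta_\alpha\,.
\label{model}
\ee
We will prove the following.
\begin{itemize}
\item[(i)] \emph{There exist $\chi$ and $C$ which make $M(B)$ an MNC superspace. They are unique up to the shift \eqref{rho} and gauge transformations of $C$.}
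\item[(ii)] \emph{Every MNC superspace is locally gauge equivalent to an open subset of some $M(B)$. The Weyl superspace $B$ is determined up to superconformal equivalence, and equivalent bases give equivalent MNC superspaces.}
\end{itemize}

\section{Solving the constraints}
\label{sec:solve}

\subsection{Algebraic preliminaries}

We write $p=\psi^1$ and $r=\psi^2$, regarded as commuting variables.
The complex variety $Z=\{p^2=r^2=p\cdot r=0\}$ has codimension three, because $p\cdot r$ does not vanish identically on the irreducible product of the two null cones.

\paragraph{Closed forms}
Grade forms by the number of factors of $\tau$.
The only part of $d$ which lowers this degree is the derivation $t_0$ with $t_0\tau=q$.
Since $Z$ has codimension three, the quadrics $q$ form a regular sequence, and the Koszul differential $t_0$ is exact in positive degree. This gives:
\begin{itemize}
\item[(K)] If the lowest part of a closed form has degree $n\geq1$, it is $t_0$ of a form of degree $n+1$ with two fewer $\psi$'s and the same number of $e$'s and $\chi$'s.
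In particular, it vanishes if $n=3$ or if it contains no $\psi$.
\end{itemize}

\paragraph{Syzygies}
Let $P$ be the polynomial ring in $\psi$, and consider
\be
0\to P\otimes X\xrightarrow{\,d_3\,}P\otimes Y^2\xrightarrow{\,d_2\,}P\otimes Y^2\xrightarrow{\,d_1\,}P\otimes X\,,
\label{res}
\ee
\be
(d_3z)_\alpha=\ps_\alpha z\,,\qquad(d_2u)_\alpha=\ps^\beta\ps_\alpha u_\beta\,,\qquad d_1y=\ps^\alpha y_\alpha\,.
\ee
This is a complex, since $\ps^\alpha\ps^\beta\ps_\alpha=0$.
At a point outside $Z$ we can use $\mathrm{SL}(2,\mathbb C)$ to arrange $p^2\neq0$.
Each map then contains an invertible $8\times8$ block, and so has rank exactly eight.
The ranks therefore add up correctly, and they drop only in codimension three.
These are the hypotheses of the Buchsbaum-Eisenbud criterion \cite{BE}, so \eqref{res} is exact. In particular:
\begin{itemize}
\item[(S)] If $\ps^\alpha y_\alpha=0$ then $y_\alpha=\ps^\beta\ps_\alpha u_\beta$. There is no non-zero solution of degree less than two in $\psi$.
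\end{itemize}
Note also that $q^{\alpha\beta}z=\ps^{(\alpha}\ps^{\beta)}z$ lies in the image of $d_1$.

\paragraph{The duality condition}
On a conformal superspace, the curvature acts on $X$ as $\cR=\tfrac14\cR^{KL}\Gamma_{KL}$. We claim that
\be
\cR z\equiv\ps^\alpha H_\alpha z\quad\text{for all }z\in X\,,
\label{H}
\ee
for some matrices $H_\alpha$ linear in $\psi$, if and only if \eqref{dual} holds.

The last two terms in \eqref{base} always have this form, because $\psi^{\alpha K}\phi^L_\alpha\Gamma_{KL}=\ps^\alpha\slashed\phi_\alpha$.
For the first term we use
\be
48\,W^{IJKL}p_Ir_J\Gamma_{KL}=\{\slashed r,[\slashed p,\slashed W]\}
=\slashed r\slashed p\slashed W-\slashed r\slashed W\slashed p+\slashed p\slashed W\slashed r-\slashed W\slashed p\slashed r\,.
\ee
Thus \eqref{H} holds precisely when $\slashed W\slashed p\slashed rz$ is in the image of $d_1$. This is certainly so if $\slashed W|_X=0$.

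Conversely, take $(p,r)\in Z$ linearly independent, and choose $z$ with $y=\slashed p\slashed rz\neq0$.
Then $\slashed py=\slashed ry=0$. So $y$ is orthogonal to the image of $d_1$, which means that $y$ is null and $\la y,\slashed Wy\ra=0$.
Every non-zero null vector arises in this way, by transitivity of $\mathrm{Spin}(8,\mathbb C)$.
A traceless quadratic form which vanishes on the null cone is zero, and the claim follows.

\subsection{From eleven dimensions to three}
\label{sec:down}

We now take any MNC superspace and bring $\tau$, $\psi$ and $e$ to the form they have on $M(B)$.

\paragraph{The base}
By \eqref{C1}, a vector field $v$ obeys $\iota_v\tau=0$ and $\mathcal L_v\tau\equiv0$ if and only if $\iota_v\tau=\iota_v\psi=0$.
Such vector fields are closed under the bracket, so they define a foliation with $(8|16)$-dimensional leaves.
They preserve the span of $\tau$, which therefore descends to the local leaf space $B$.
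Pulling \eqref{C1} back along a section shows that $B$ is a conformal superspace. It is unchanged by all the gauge symmetries.

Choose any coframe $(\tau_0,\psi_0)$ and connection $(\Omega_0,A_0)$ on $B$ as in \eqref{base}.
After a $\mathrm{GL}(2)\times\mathrm{Spin}(8)$ transformation on $M$, we have $\tau=\tau_0$ and $\psi^\alpha=\psi_0^\alpha+\tau^{\gamma\delta}\kappa^\alpha{}_{\gamma\delta}$.
Subtracting the two versions of $D\tau=q$ gives, up to terms quadratic in $\tau$,
\be
\tau^{\gamma\delta}\kappa^{(\alpha}{}_{\gamma\delta}\cdot\psi_0^{\beta)}=(\Omega-\Omega_0)^{(\alpha}{}_\gamma\,\tau^{\beta)\gamma}\,.
\ee
The right-hand side acts on the vector $\tau$ by a rotation and a scaling, with no symmetric traceless part.
This forces the totally symmetric part of $\kappa$ to vanish.
The remainder is removed by the shift \eqref{eta}. Then $\psi=\psi_0$ and $\Omega\equiv\Omega_0$.

\paragraph{The connection}
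From now on $D$ denotes the connection of $B$. With $\Delta=A-A_0$, equation \eqref{C2} becomes $De\equiv\ps^\alpha\chi_\alpha-\Delta e$.
Now differentiate \eqref{C3} and work modulo both $\tau$ and $q$.
Only $\la e,\Pi e\ra$ contributes. Since $D\psi\equiv0$ and $\Pi\ps^\alpha=-2q^{\alpha\beta}\ps_\beta$, we find
\be
\la e,\Pi\,\Delta e\ra=0\quad\text{modulo }\tau\text{ and }q\,.
\label{contort}
\ee
In appendix \ref{app:con} we show that this implies $\Delta e\equiv0$.
The components of $\Delta$ and $\Omega-\Omega_0$ along $\tau$ can be absorbed into $w$ by terms linear in $e$. This only changes $k_{\alpha\beta}$ in \eqref{C3}.
Hence all three constraints hold with the connection of $B$.

\paragraph{The fibres}
By \eqref{C2}, $e$ is closed on each leaf. There is therefore an $X$-valued function $x$ such that $e-Dx$ lies along $\tau$ and $\psi$.
Splitting the $\psi$ component into its gamma-trace and a remainder, we write
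\be
e\equiv Dx+\ps^\alpha\vartheta_\alpha+j\,,\qquad j=\psi^{\alpha I}j_{\alpha I}\,,\qquad\Gamma^Ij_{\alpha I}=0\,.
\ee
Insert this in \eqref{C2}.
The terms with one leg along the leaves show that $j_{\alpha I}$ is constant on each leaf, and that $d\vartheta=\chi$ there.
So $j$ is a form on $B$, and $(x,\vartheta)$ are coordinates on the leaves.

The terms with two $\psi$'s state that $\cR x+Dj$ lies in the image of $d_1$, modulo $\tau$.
Neither $\cR$ nor $Dj$ depends on $x$. Differentiating with respect to $x$ gives \eqref{H}, so $B$ is a Weyl superspace. What remains is
\be
Dj\equiv\ps^\alpha\xi_\alpha
\label{jcons}
\ee
for some one-forms $\xi_\alpha$ on $B$.

In appendix \ref{app:source} we show that any solution of \eqref{jcons} is locally of the form
\be
j\equiv DX_0+\ps^\alpha\Theta_{0\alpha}\,,
\label{jsolve}
\ee
with $X_0$ and $\Theta_0$ superfields on $B$.
We absorb these into $x$ and $\vartheta$, and then remove the component of $e-Dx$ along $\tau$ by a boost.
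The result is \eqref{model}.

\subsection{From three dimensions to eleven}
\label{sec:up}

We now start from a Weyl superspace and the form \eqref{model}.

\paragraph{The gravitino}
By \eqref{H}, we have $De\equiv\ps^\alpha(D\vartheta_\alpha+H_\alpha x)$.
We take $\chi_\alpha=D\vartheta_\alpha+H_\alpha x$, which completes the coframe, and choose $w$ so that \eqref{C2} holds exactly.
Differentiating \eqref{C2} gives $\ps^\alpha(\Xi_\alpha-H_\alpha e)\equiv0$. By (S),
\be
\Xi_\alpha\equiv H_\alpha e+\ps^\beta\ps_\alpha u_\beta
\ee
for some functions $u_\beta$.
Now consider the redefinition
\be
\delta\chi_\alpha=\epsilon_{\alpha\beta}\tau^{\beta\gamma}u'_\gamma\,,\qquad
\delta w_{\alpha\beta}=\ps_{(\alpha}u'_{\beta)}\,,\qquad
\delta\Xi_\alpha\equiv\tfrac32\ps^\beta\ps_\alpha u'_\beta\,,
\label{ushift}
\ee
which preserves \eqref{C2}. Taking $u'=-\tfrac23u$, we arrange that $\Xi_\alpha\equiv H_\alpha e$.

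\paragraph{The three-form}
We must choose $k_{\alpha\beta}$ and $k$ so that the right-hand side of \eqref{C3} is closed.
Insert $D\psi\equiv0$ and $\Xi\equiv He$ into \eqref{dF}. We see that:
\begin{itemize}
\item $d\cF$ has no part of degree zero in $\tau$;
\item its part of degree one is of type $\tau\psi\psi ee$;
\item every term of degree two contains a factor of $e$.
\end{itemize}
By (K), the part of degree one is $t_0$ of a form of type $\tau\tau ee$, and is cancelled by a choice of $k_{\alpha\beta}$.
Every term in $d(\Sigma^{\alpha\beta}\la e,k_{\alpha\beta}e\ra)$ contains an $e$, so the third property persists.

By (K) again, the part of degree two is now $t_0$ of a four-form of degree three which contains an $e$.
Such a form is of type $\vol\,\la e,k\ra$, so this part is cancelled by a choice of $k$.
What is left is closed and of degree three, and vanishes by (K).
The Poincar\'e lemma then provides $C$.

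\paragraph{Uniqueness}
Take two solutions with the same $\tau$, $\psi$ and $e$. By section \ref{sec:down}, both can be written with the connection of $B$.
Their difference obeys $\ps^\alpha\delta\chi_\alpha\equiv0$, so (S) gives $\delta\chi\equiv0$.
Such a $\delta\chi$ is the sum of a shift \eqref{rho} and a redefinition \eqref{ushift}.

In the exterior derivative of \eqref{C3}, the only term of type $\tau\tau\psi\psi\chi$ comes from $4\Sigma^{\alpha\beta}\la\chi_\alpha,\Xi_\beta\ra$.
Hence $\Xi$ has no $\psi\psi$ component in either solution.
This forces $u'=0$, and after a shift \eqref{rho} the two gravitini agree.

Equation \eqref{C2} now gives $\delta w\equiv0$. The difference of the two four-forms $dC$ is therefore a sum of terms $\tau\tau ee$ and $\tau\tau\tau e$.
It is closed and contains no $\psi$, so it vanishes by (K).
This proves (i). Together with section \ref{sec:down}, where the frame on $B$ was arbitrary, it also proves (ii).

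\section{Components, the Poisson equation and symmetries}
\label{sec:comp}

\subsection{Bosonic backgrounds}
\label{sec:bos}

\paragraph{Normal form}
We set the fermions and the odd coordinates to zero, in the gauge where $S$ and $U$ vanish there, and denote the coordinates of the base by $\sigma$.
We return to the normalisation of \cite{BGZ}, in which $\vol=\tfrac16\epsilon_{ABC}\tau^A\tau^B\tau^C$ and the boosts are
\be
\delta e=\Lambda_A\tau^A\,,\qquad\delta C=-\tfrac12\epsilon_{ABC}\la\Lambda^A,e\ra\,\tau^B\tau^C\,.
\ee

The construction of section \ref{sec:up} is algebraic in the curvatures of $B$ and their derivatives.
The function $k_{\alpha\beta}$ is linear in the tensors of dimension one. By covariance it is a multiple of $U_{\alpha\beta}$, and so it vanishes here.
The remaining terms of $dC$ are of type $\tau\tau\tau e$ and linear in $x$. Up to a gauge transformation, we obtain
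\be
\tau^A=\tau^A(\sigma)\,,\qquad e=dx+A(\sigma)x\,,\qquad C=\Phi\,\vol\,,\qquad\Phi=\tfrac12\la x,\mathsf m(\sigma)x\ra\,,
\label{normal}
\ee
where $\Phi$ is the Newton potential and $\mathsf m$ is a symmetric matrix of dimension two.

\paragraph{The mass matrix}
Shift $x\to x+X_0(\sigma)$, and restore $e$ by the boost $\Lambda_A=-D_AX_0$. Up to a gauge transformation of $C$, the effect is
\be
\Phi\to\Phi+\la x,(\mathsf m-D^AD_A)X_0\ra\,.
\label{shiftPhi}
\ee
In superspace, consider a solution of
\be
DX_0+\ps^\alpha\Theta_{0\alpha}\equiv0\,.
\label{free}
\ee
This is the constraint which defines the on-shell free $\mathcal N=8$ multiplet on $B$.
Shifting $(x,\vartheta)$ by $(X_0,\Theta_0)$ changes \eqref{model} only by a boost, so by (i) it is a symmetry.
Comparison with \eqref{shiftPhi} shows that $\mathsf m$ is the scalar mass matrix of this multiplet.

We normalise $\mathsf D$ and $\mu$ by their couplings to the multiplet \cite{NT}, so that $\mathsf D$ is the traceless part of the scalar mass matrix and $\mu$ is the fermion mass matrix.
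The only singlets of dimension two are the Ricci scalar $R$ and $\tr\mu^2$. Their coefficients are given by
\be
\mathsf m=\mathsf D+\tfrac18\big(R+\tr\mu^2\big)\mathbf 1\,.
\label{mass}
\ee
The coefficient of $R$ is fixed by Weyl invariance.
To fix that of $\tr\mu^2$, take flat space with $A=\mathsf D=0$ and constant $\mu=m\,\mathrm{diag}(\mathbf 1_4,-\mathbf 1_4)$.
This is the standard mass deformation. The transformations (3.3) of \cite{NT} show that it preserves all constant supersymmetries, so the bosons also have mass $m$.

\paragraph{The Poisson equation}
In the component theory, a Killing spinor with $\epsilon_-=0$ obeys
\be
\gamma^AD_A\epsilon_+=\tfrac14\cdot\tfrac1{4!}\,\ell_{abcd}\gamma^{abcd}\epsilon_+\,,
\ee
see equation (2.22) of \cite{Blair}. These spinors are the shifts $\Theta_0$.
We therefore identify the Lagrange multiplier with the super Cotton tensor through $\mu=\tfrac14\cdot\tfrac1{4!}\ell_{abcd}\gamma^{abcd}$, for which $\tr\mu^2=\tfrac1{4!}\ell_{abcd}\ell^{abcd}$.
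The trace of \eqref{mass} becomes
\be
\partial_a\partial_a\Phi=R+\tfrac1{4!}\,\ell_{abcd}\ell^{abcd}\,.
\label{poisson}
\ee
This is the Poisson equation of \cite{BGZ} on the background \eqref{normal}, with the same coefficients; compare equations (2.13h) and (2.27) of \cite{Blair}.
There it comes from a subleading order of the relativistic theory, so the agreement is an independent check of our construction.
A relativistic counterpart is the observation of \cite{LR} that the backreaction of a flux supplies the scalar masses on M2 branes.

\subsection{Termination of the tower}
\label{sec:tower}

The bosonic constraints proposed in \cite{BBLR}, as collected in equation (2.17) of \cite{Blair}, are \eqref{first} together with
\be
R_{ab}{}^{cd}=0\,,\qquad R_{Aa}{}^{bc}=0\,,\qquad D_a\ell_{bcde}=0\,,\qquad D_a\breve R_{A(b}{}^A{}_{c)}=0\,.
\label{second}
\ee
The first two involve the $\mathrm{SO}(8)$ curvature. The last involves the boost curvature, improved by a term $\tfrac18R\,\delta_{bc}$.
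The connections used there are those for which the $k$-terms in \eqref{C3} vanish.
These constraints imply all the bosonic equations which follow from the action \cite{BBLR,Blair}.

When $\tau$ and $e$ are as in \eqref{normal} and $C=\Phi\,\vol$ with any $\Phi$, the $\mathrm{SO}(8)$ connection is $A(\sigma)$ and
\be
\breve R_{Aa}{}^{Ab}=-\partial_a\partial_b\Phi+\tfrac18R\,\delta_{ab}\,.
\label{hess}
\ee
Every bosonic background of the full theory therefore obeys \eqref{first}, \eqref{second} and the Poisson equation.

Conversely, suppose that a bosonic configuration obeys these equations.
The torsion constraints in \eqref{first} say that $\tau$ defines a conformal metric on a space of leaves. After a dilatation and a Lorentz rotation, $\tau$ depends only on $\sigma$.
By \eqref{second}, the $\mathrm{SO}(8)$ curvature has no transverse leg, so after a rotation its connection also depends only on $\sigma$.
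Then $e$ is closed on each leaf, and after a boost $e=Dx$.

Now $De=\cR x$ has only longitudinal legs, so $w$ lies along $\tau$.
By \eqref{C3}, the only component of $F$ is $F_{ABCa}$, and hence $C=\Phi\,\vol$ up to a gauge transformation.
The last two constraints in \eqref{second} make $\ell$ independent of $x$ and, by \eqref{hess}, make $\Phi$ a quadratic polynomial in $x$.
The constant term of $\Phi$ is pure gauge. The linear term is removed using \eqref{shiftPhi}, by solving a wave equation for $X_0$.
The Poisson equation then gives \eqref{mass} for some traceless $\mathsf D$.

The data $(\tau,A,\mu,\mathsf D)$ form a bosonic configuration of the Weyl multiplet, and by (i) they extend to an MNC superspace.
Thus \eqref{first}, \eqref{second} and the Poisson equation are \emph{necessary and sufficient} for a bosonic configuration to belong to the full non-linear theory.
When the fermions are non-zero, the complete answer is given by (i) and (ii).

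\subsection{Symmetries of a background}
\label{sec:sym}

An infinitesimal symmetry is a vector field on $M(B)$ which preserves the coframe and $C$ up to gauge transformations.
It preserves the span of $\tau$, and so projects to a superconformal symmetry of $B$.

If the projection vanishes, the vector field shifts $(x,\vartheta)$ by some $(X_0,\Theta_0)$ and leaves $\tau$ and $\psi$ fixed.
No compensating rotation, dilatation or shift \eqref{eta} is then allowed, so $e$ may change only by a boost.
This is the condition \eqref{free}, whose components along the fibres say that $X_0$, and hence $\Theta_0$, depends only on the base.
We have already seen that all such shifts are symmetries.

By (ii), every superconformal symmetry of $B$ lifts to $M(B)$.
There is a unique lift preserving the zero section. Indeed, $e$ vanishes on that section, so choosing $x=0$ there in section \ref{sec:down} gives $\vartheta=0$ on it and $j=0$.
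The symmetry superalgebra is therefore
\be
\mathfrak{sym}\,M(B)=\mathfrak{sconf}(B)\ltimes\mathcal S(B)\,,
\ee
where $\mathcal S(B)$ is the abelian algebra of solutions of \eqref{free}. For flat space, the first factor is $\mathfrak{osp}(8|4)$.

For a bosonic background, the Killing spinors are the conformal Killing spinors of the Weyl multiplet together with all solutions of the Dirac equation with mass matrix $\mu$.
The Dirac equation was noted in \cite{Blair}, where infinite families of solutions were found in examples.
We see that such a family is present locally on every background, and that what distinguishes backgrounds is the finite-dimensional algebra $\mathfrak{sconf}(B)$.

\section{Conclusions and discussion}
\label{sec:conc}

\paragraph{What the theory describes}
The membrane limit with 32 local supersymmetries is consistent to all orders, and it has no propagating degrees of freedom.
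Its solutions are the sources to which a superconformal theory of membranes can be coupled, and the fibre of $M(B)$ is the space of values of the fields on a single membrane.
This explains the properties of the known solutions.
Their longitudinal dependence is free because the Weyl multiplet is off shell.
The Newton potential is quadratic because it is a mass term.
In particular, no higher-order completion of \eqref{C1}--\eqref{C3} by fermionic terms is needed, and their solutions never include the potential $1/|x|^6$ of a localised source.

\paragraph{Scope}
Our results are local, and concern the constraints and field equations.
We have not constructed the higher-order fermion terms of an action, nor compared our solution term by term with the fermionic constraints listed in \cite{BBLR}.
The version of the theory with 16 supersymmetries, also found in \cite{BBLR}, is a different system. It does allow a general harmonic Newton potential, and it is not covered here.

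\paragraph{Other limits}
The first step of section \ref{sec:down} uses only the fact that the longitudinal vielbein obeys the torsion constraint of a lower-dimensional superspace.
This suggests that a maximally supersymmetric version of the M5 brane limit \cite{BLS} should be governed by six-dimensional $(2,0)$ conformal supergravity, and that of the D3 brane limit by four-dimensional $\mathcal N=4$ conformal supergravity.
In both cases the worldvolume multiplet contains a gauge field, so the analysis of the fibres would have to be modified. We leave these statements as conjectures.

\appendix

\section{The Bianchi identity and the gauge symmetries}
\label{app:id}

Let $N^{\alpha\beta}=\tau^{\alpha\gamma}\epsilon_{\gamma\delta}q^{\delta\beta}$. The Clifford algebra, the anticommutativity of $\tau$ and \eqref{C1} give
\be
\begin{gathered}
\ps^\alpha\ps^\beta=q^{\alpha\beta}+\tfrac12\epsilon^{\alpha\beta}\Pi\,,\qquad
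\Pi\ps^\alpha=-2q^{\alpha\beta}\ps_\beta\,,\qquad D\Sigma^{\alpha\beta}=-2N^{(\alpha\beta)}\,,\\
\tau^{\alpha\beta}\tau^{\gamma\delta}=\tfrac12\big(\epsilon^{\beta\gamma}\Sigma^{\alpha\delta}+\epsilon^{\alpha\delta}\Sigma^{\beta\gamma}\big)\,,\qquad
\Sigma^{\alpha\beta}\tau^{\gamma\delta}\propto\big(\epsilon^{\alpha\gamma}\epsilon^{\beta\delta}+\epsilon^{\alpha\delta}\epsilon^{\beta\gamma}\big)\vol\,.
\end{gathered}
\label{ids}
\ee
For any symmetric $X$-valued $z_{\alpha\beta}$, it follows that
\be
2\tau^{\alpha\beta}\tau^{\gamma\delta}\la z_{\gamma\delta},\ps_\beta\chi_\alpha\ra
=2\Sigma^{\alpha\beta}\la z_{\beta\gamma},\ps^\gamma\chi_\alpha\ra-\Sigma^{\alpha\beta}\la z_{\alpha\beta},\ps^\gamma\chi_\gamma\ra\,.
\label{id2}
\ee

\paragraph{Bianchi identity}
Differentiate \eqref{Fdef}, and substitute \eqref{C1}, \eqref{C2} and $D\chi_\alpha=\Xi_\alpha-\ps^\beta w_{\alpha\beta}$.
The terms not displayed in \eqref{dF} are
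\be
\begin{aligned}
e\chi:&\quad-2\la e,\Pi\ps^\alpha\chi_\alpha\ra-4q^{\alpha\beta}\la e,\ps_\beta\chi_\alpha\ra\,,\\
\chi\chi:&\quad4\tau^{\alpha\beta}\la\ps^\gamma\chi_\gamma,\ps_\beta\chi_\alpha\ra-4N^{\alpha\beta}\la\chi_\alpha,\chi_\beta\ra\,,\\
ew:&\quad2\tau^{\alpha\beta}\la e,\Pi w_{\alpha\beta}\ra+4\tau^{\alpha\beta}\la e,\ps_\beta\ps^\gamma w_{\alpha\gamma}\ra-4N^{\alpha\beta}\la e,w_{\alpha\beta}\ra\,,\\
\chi w:&\quad4\tau^{\alpha\beta}\tau^{\gamma\delta}\la w_{\gamma\delta},\ps_\beta\chi_\alpha\ra-4\Sigma^{\alpha\beta}\la\chi_\alpha,\ps^\gamma w_{\beta\gamma}\ra+2\Sigma^{\alpha\beta}\la\ps^\gamma\chi_\gamma,w_{\alpha\beta}\ra\,,\\
ww:&\quad2\Sigma^{\alpha\beta}\tau^{\gamma\delta}\la w_{\gamma\delta},w_{\alpha\beta}\ra\,.
\end{aligned}
\ee
The first three lines vanish by the first line of \eqref{ids}, and the fourth by \eqref{id2}.
The fifth vanishes because $\Sigma\tau$ is symmetric under exchange of the two index pairs.

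\paragraph{Boosts}
Equation \eqref{C2} is preserved with $\delta w=-D\Lambda$. The same identities give
\be
\delta\cF=2D\Sigma^{\alpha\beta}\la e,\Lambda_{\alpha\beta}\ra+2\Sigma^{\alpha\beta}\la De,\Lambda_{\alpha\beta}\ra-2\Sigma^{\alpha\beta}\la e,D\Lambda_{\alpha\beta}\ra=d\,\delta C\,.
\ee
The variation of the $k_{\alpha\beta}$ term is absorbed into $k$.

\paragraph{Fermionic shifts}
Under \eqref{eta}, equations \eqref{C1} and \eqref{C2} are preserved with
\be
\delta\Omega^\alpha{}_\beta=-\psi^\alpha\cdot\eta_\beta\,,\qquad
\delta A=\tfrac14[\ps^\alpha,\slashed\eta_\alpha]\,,\qquad
\delta w_{\alpha\beta}=-\slashed\eta_{(\alpha}\chi_{\beta)}\,.
\ee
Then
\be
\delta\cF=(2-2)\,\tau^{\alpha\beta}\la e,\ps_\alpha\slashed\eta_\beta e\ra+(4-2-2)\,\Sigma^{\alpha\beta}\la e,\slashed\eta_\alpha\chi_\beta\ra=0\,.
\ee
Under \eqref{rho}, we take $\delta w_{\beta\gamma}=-\ps^\alpha\rho_{\alpha\beta\gamma}$.
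The variation of the $\chi\chi$ term vanishes by the last identity in \eqref{ids}, and what is left is $\delta\cF=(2-2)\Sigma^{\beta\gamma}\la e,\ps^\alpha\rho_{\alpha\beta\gamma}\ra=0$.

\section{Comparison of the two $\mathrm{SO}(8)$ connections}
\label{app:con}

We show that \eqref{contort} implies $\Delta e\equiv0$.
The parts of $\Delta$ along $\chi$, $e$ and $\psi$ give terms of different type, and can be treated separately.
The condition is linear with constant coefficients, so we may regard the components of $\Delta$ as numbers and evaluate at $(p,r)\in Z$.
There $\Pi$ represents a multiple of $p\wedge r\in\mathfrak{so}(8,\mathbb C)$. These elements form an invariant set, so they span the algebra.

\paragraph{The part along $\chi$}
The antisymmetric part of $\Pi\Delta$ is $\tfrac12[\Pi,\Delta]$. So this part of $\Delta$ commutes with all of $\mathfrak{so}(8)$, and vanishes.

\paragraph{The part along $e$}
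Let $t=\Delta e$, a two-form in $e$. The condition is $e^at^b=e^bt^a$.
Multiplying by $e^a$, with no sum, shows that $e^at^a$ is annihilated by every $e^b$. Hence $t^a=e^as^a$ for some one-forms $s^a$.
The condition becomes $e^ae^b(s^a+s^b)=0$, so that $s^a_d=-s^b_d$ whenever $a,b,d$ are distinct.
Using three distinct values other than $d$ gives $s^a_d=0$ for $d\neq a$. Thus $t=0$.

\paragraph{The part along $\psi$}
Write this as $\Delta_1(p)+\Delta_2(r)$, acting on $V$.
Rescaling $r$ separates the two terms. For null $p$, the matrix $L=\Delta_1(p)$ then commutes with $p\wedge r$ for all null $r\perp p$, and by linearity for all $r\perp p$:
\be
Lp\wedge r+p\wedge Lr=0\,.
\ee
Wedging with $p$ gives $Lp=\nu p$. Then $L$ acts on $p^\perp/p$ as $-\nu$, and antisymmetry requires $\nu=0$.
So $Lp=0$, and the two-form $L$ vanishes on $p^\perp$, which means that $p\wedge L=0$.

For general $p$ it follows that $\Delta_1(p)p=p^2u$ and $p\wedge\Delta_1(p)=p^2T$, with a constant vector $u$ and a constant three-form $T$.
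Contracting the first equation with $p$ gives $u=0$, and wedging the second with $p$ gives $T=0$.
A two-form annihilated by both contraction and wedging with a non-null vector is zero.
Hence $\Delta_1=0$, and in the same way $\Delta_2=0$.

\section{Removing the source}
\label{app:source}

Let $\mathcal C$ be the space of $X$-valued forms on a Weyl superspace, modulo $\tau$ and the image of $d_1$.
The derivative $D$ acts on $\mathcal C$ by \eqref{base}, and squares to zero by \eqref{H}.
The statement that \eqref{jcons} implies \eqref{jsolve} is the local vanishing of $H^1(\mathcal C)$.

\paragraph{Reduction to component fields}
Choose coordinates $(\sigma,\theta)$ in which the vector fields dual to $\psi$ are $E_\mu=\partial/\partial\theta^\mu+O(\theta)$, with $\mu=(\alpha,I)$.
Consider the coefficient of $\theta^\nu\partial_\sigma$ in $E_\mu$.
Its part antisymmetric in $\mu\nu$ can be removed by a redefinition of $\sigma$ quadratic in $\theta$.
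Its symmetric part is fixed by $d\tau\equiv q$ to be that of flat superspace, with $\partial_A$ replaced by the inverse dreibein.

Write $D=\delta+\delta'$, where $\delta=\psi^\mu\partial/\partial\theta^\mu$.
Then $\delta'$ does not lower the degree in $\theta$, and its terms containing $\partial_\sigma$ raise it.

The operator $\delta$ is the Koszul differential of the module $\operatorname{coker}d_1$, so its cohomology is $\mathrm{Tor}^P(\operatorname{coker}d_1,\mathbb R)$.
This can be read off from the minimal resolution \eqref{res}, whose generators have degrees $0,1,3,4$:
\be
X\ \text{at}\ \psi^0\theta^0\,,\qquad Y^2\ \text{at}\ \psi^0\theta^1\,,\qquad Y^2\ \text{at}\ \psi^1\theta^2\,,\qquad X\ \text{at}\ \psi^1\theta^3\,.
\ee
These are the fields and antifields of the free multiplet, as in \cite{Ced}.

Choose a constant equivariant inclusion $\iota$, projection $\pi$ and homotopy $h$ for this cohomology. The homotopy raises the degree in $\theta$ by one, so $h\delta'$ is nilpotent.
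By the homological perturbation lemma \cite{Crainic}, $\mathcal C$ has the same cohomology as the two-term complex with differential
\be
\mathcal L=\sum_{n\geq0}\pi\,\delta'(-h\delta')^n\iota\,.
\ee
This is a differential operator in $\sigma$, which maps the first two entries above to the last two. We must show that it is locally surjective.

\paragraph{The operator $\mathcal L$}
A term containing $m\geq1$ derivatives raises the degree in $\theta$ by at least $2m-1$.
The block from $\theta^1$ to $\theta^2$ is therefore at most of first order, and the block from $\theta^0$ to $\theta^3$ is at most of second order.
Their leading terms involve only the $\theta\,\partial_\sigma$ part of $\delta'$, so their principal symbols are those of flat superspace.

In flat superspace, equivariance makes these blocks multiples of the Dirac and wave operators.
Neither multiple is zero, because $\ker\mathcal L$ is the space of solutions of \eqref{free}, and this constraint implies both field equations \cite{Ced,SW}.
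The two remaining blocks have Grassmann-odd coefficients.

Hence $\mathcal L=\mathcal L_0+\mathcal L_1$, where $\mathcal L_1$ vanishes with the auxiliary Grassmann parameters, and $\mathcal L_0$ is the direct sum of a Dirac-type operator and a normally hyperbolic operator.
On a small globally hyperbolic neighbourhood, solving the Cauchy problem with zero data gives a right inverse $G$ of $\mathcal L_0$ on smooth fields \cite{BGP}.
(For the Dirac-type operator one first passes to its square.)
The series $G\sum_n(-\mathcal L_1G)^n$ terminates and is a right inverse of $\mathcal L$. Thus $H^1(\mathcal C)=0$ locally.

\end{document}
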